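\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The Alexander theorem for higher Brown-Thompson groups]{On the Alexander theorem for the higher Brown-Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones showed that every link is obtained from an element of the Brown-Thompson group $F_3$ by turning the vertices of a pair of ternary trees into crossings. We determine exactly which links are obtained from $F_{2m-1}$ when the vertices are turned into copies of a fixed $m$-fold crossing, for every $m\geq 3$ and each of the $m!$ such crossings. For odd $m$ they are the oriented links with an odd number of components. For even $m$ all links occur, except for explicitly described crossings, where Fox colourings and a cocycle invariant give the only obstructions. One of the exceptions produces every closed orientable $3$-manifold from $F_7$.
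\end{abstract}
\maketitle

\section{Introduction}
Alexander's theorem says that every link is the closure of a braid \cite{Alex}. Jones discovered that the Thompson group $F$ also produces all links \cite{Jo14}, and Aiello proved that its oriented subgroup $\vec F$ produces all oriented links \cite{Ai}. The regular isotopy classes that occur were determined by Raghavan and Sweeney \cite{RS}; see \cite{Ai26} for recent work on the resulting invariants. The construction is most transparent for the Brown-Thompson group $F_3$. Its elements are pairs of ternary trees, and each $4$-valent vertex is simply replaced by a crossing \cite{Jo18}.

Aiello and Nagnibeda recorded the problem of deciding whether the groups $F_k$ with $k\geq 4$ are equally good at producing links \cite[Introduction]{AN}. A vertex of a $k$-ary tree can be replaced by a tangle precisely when $k=2m-1$ is odd. The analogue of a crossing is then an $m$-crossing in the sense of Adams \cite{Ad}: $m$ strands passing through one point in a prescribed order from front to back. In this paper we solve the problem for every odd $k$ and every such order. The answer has three forms.
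\begin{itemize}
\item If $m$ is odd, the links are naturally oriented, and they are exactly the oriented links with an odd number of components. Thus all oriented knots occur, without passing to a subgroup, but the Hopf link does not.
\item If $m$ is even, the order of the strands determines a divisor $r$ of $m-1$, by the formula \eqref{eq-r} below. All links occur if and only if $r=1$.
\item If $r>1$, the non-trivial elements give exactly the links having a primitive Fox $r$-colouring whose cocycle invariant in $\Z/r$ is a multiple of $(m-1)/r$.
\end{itemize}

Two earlier results are close in spirit. Nishida studied closed braids made of $m$-crossings of varying types, and met a different parity restriction for odd $m$ \cite{Ni}. Kodama and Takano showed that the non-trivial elements of the $3$-colourable subgroup of $F$ give $3$-colourable links \cite{KT}.

The proofs in \cite{Jo14,Ai} modify the Tait graph of a link by local substitutions. We argue differently, by showing that pairs of trees can simulate large groups of braids. To identify these groups we use Rudolph's method of braiding surfaces \cite{Ru} and a theorem of A'Campo on the symplectic representation of the braid group \cite{AC}.

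Section 2 describes the construction and the obstructions. In Section 3, after a sequence of lemmas, we state and prove the main result, and we deduce the application to $3$-manifolds.

\section{Preliminaries on the Brown-Thompson groups and Jones' construction with multi-crossings}
We fix $m\geq 3$. All trees are rooted and planar, and each internal vertex (or \emph{caret}) has $2m-1$ children. Leaves are numbered from left to right, starting from $0$. An element of $F_{2m-1}$ is a pair $(T_+,T_-)$ of trees with equally many leaves, up to adding or removing opposing carets. Each element has a unique \emph{reduced} representative, with no opposing carets \cite{Br}.

Tangles are unoriented and are taken up to isotopy fixing the boundary. We write $A\colon p\to q$ if $A$ has $p$ upper and $q$ lower endpoints. The tangle $AB$ is $A$ placed above $B$, the tangle $A\otimes B$ is $A$ placed to the left of $B$, and $I_p$ consists of $p$ vertical strands. Reflecting the diagram of $A$ in a horizontal line, and keeping overpasses as overpasses, gives $A^*$. In particular $\beta^*=\beta^{-1}$ for a braid. We denote by $\cap_b\colon 0\to 2b$ the tangle of $b$ nested arcs, by $\tr_b(A)$ the result of closing the last $b$ strands of $A$ around the right side, and by $\widehat A$ the full closure.

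A diagram is \emph{layered} if its components are simple curves and are linearly ordered so that at every crossing the earlier one passes in front. Each component can then be put in its own plane parallel to the page and moved freely there. Hence a layered tangle without closed components is determined by the endpoints and the order of its strands.

An \emph{$m$-crossing} is a layered tangle $R\colon 1\to 2m-1$ made of the following strands, in any order: the \emph{stem}, which joins the root to the leaf $m-1$, and the \emph{chords} $c_0,\dots,c_{m-2}$, where $c_j$ joins the leaves $j$ and $j+m$. See Figure \ref{fig1}. Reversing the order gives the mirror image $\overline R$.

\begin{figure}[ht]
\caption{The $4$-crossing with order $c_0$, $c_2$, $c_1$, stem.}\label{fig1}
\[
\begin{tikzpicture}[x=.8cm,y=.8cm,
 st/.style={thick,preaction={draw=white,line width=5pt}}]
\draw[st] (3,3.1)--(3,0);
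\draw[st] (1,0) arc (180:0:2 and 2.4);
\draw[st] (2,0) arc (180:0:2 and 1.7);
\draw[st] (0,0) arc (180:0:2 and 1);
\foreach \i in {0,...,6} \node at (\i,-.35) {$\scriptstyle \i$};
\end{tikzpicture}
\]
\end{figure}

Fix $R$. Replacing every caret of a tree $T$ by $R$ gives a tangle, still denoted by $T$. It is layered: when a caret is added, we insert its chords in the order just before or after the strand prolonged by its stem. Following \cite{Jo18}, for $g\in F_{2m-1}$ with reduced representative $(T_+,T_-)$ we set
$$\CL_R(g):=\widehat{T_+T_-^*}.$$

More generally, a \emph{word} is a product of \emph{splits} $I_p\otimes R\otimes I_q$ and \emph{merges} $I_p\otimes R^*\otimes I_q$. Its underlying graph is a strand diagram in the sense of \cite{B}; compare \cite{KLL}. The \emph{parity} of an edge of this graph is the number of edges to its left on a horizontal line, modulo $2$. It does not depend on the line.

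Suppose that $m$ is odd. The ends of a stem then have the same parity, and the ends of a chord have opposite parities. Directing the even edges downwards and the odd edges upwards therefore orients $\CL_R(g)$, as for the triple-crossing diagrams of \cite{AHP}. We denote the oriented link by $\vec\CL_R(g)$.

For the rest of this section $m$ is even. A \emph{Fox $s$-colouring} labels the arcs of a diagram by elements of $\Z/s$, so that a strand coloured $x$ becomes $2y-x$ when it passes behind an arc coloured $y$. It is \emph{primitive} if the differences of its colours generate $\Z/s$. In a coloured tangle, the upper and the lower colours have the same alternating sum.

Let $i_1<\dots<i_l$ be the leaves of $R$ strictly between $j$ and $j+m$ whose strands are in front of $c_j$. Let $y_t\in\{0,1\}$ be the residue of $i_t-j$ modulo $2$, and put $d_j:=y_1-y_2+\dots\pm y_l$. If the stem is not the first strand, we define
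\begin{equation}\label{eq-r}
r=r(R):=\gcd(m-1,d_0,\dots,d_{m-2}).
\end{equation}
If it is the first, we put $r(R):=r(\overline R)$.

\begin{lemma}\label{lem-col}
Suppose that the stem is not the first strand.
\begin{enumerate}
\item If the stem is not the last strand either, then $r=1$.
\item If $s$ is odd and $R$ has a Fox $s$-colouring with leaves coloured $0,1,0,\dots,1,0$, then $s$ divides every $d_j$.
\item For $s=r$ there is such a colouring, with root coloured $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $c_j$ is the last strand, then $d_j=m/2$, which is prime to $m-1$. This proves (1).

Move $c_j$ in its plane so that it runs along the lower edge of the tangle. It then passes behind the leaves $i_1,\dots,i_l$, in this order. Apply $x\mapsto 1-x$ to all colours if $j$ is odd. Now $c_j$ starts with colour $0$ and ends with colour $\pm 2d_j$, which proves (2).

For (3) we may assume that the stem is last. The same computation allows us to colour the chords one at a time, from front to back. The stem can be drawn passing behind the leaves $0,\dots,m-2$. Its colour changes from $0$ to $2-m$, which is $1$ modulo $r$.
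\end{proof}

By (1) we always have $r(R)=r(\overline R)$. By (3) and the symmetry $x\mapsto 1-x$, if the stem is not first, colouring each edge by its parity defines a Fox $r$-colouring $\chi_g$ of $\CL_R(g)$. It is primitive for $g\neq 1$.

The last obstruction is a version of the shadow invariant of Mochizuki's cocycle \cite{Moc}. We give a direct definition. Let $\chi$ be a Fox $r$-colouring of a link diagram. Colour the regions by $\Z/r$ so that the colours on the two sides of an arc coloured $x$ add up to $2x$; the colour of one region can be chosen freely. A \emph{lift} of $\chi$ is a labelling by integers which reduces to $\chi$, satisfies the crossing rule in $\Z$, and may jump at finitely many marked points away from the crossings. Pass through a marked point in either direction. Let $\Delta\in r\Z$ be the jump, and let $\zeta$ be the colour of the region on the left minus the colour of the strand. Both change sign with the direction, so we may define
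$$\Theta(\chi):=\sum_{\text{marked points}}\zeta\,\frac{\Delta}{r}\ \in\ \Z/r .$$

\begin{lemma}\label{lem-theta}
The element $\Theta(\chi)$ is an invariant of the coloured link. It is unchanged by $\chi\mapsto\pm\chi+\mathrm{const}$, and changes sign when the diagram is reflected in a line. Moreover, $\Theta(\chi_g)$ is a multiple of $(m-1)/r$.
\end{lemma}
\begin{proof}
Two lifts differ by $ry$, where $y$ is an integer labelling that satisfies the crossing rule. Since $\zeta$ is constant between consecutive crossings, the two sums differ by a sum over the crossings of terms $\sum_{i=1}^4\zeta_iy_i$. Here the four ends are numbered cyclically and directed into the crossing, and $1,3$ form the overpass. The rule for the regions gives $\zeta_2=\zeta_4$ and $\zeta_1+\zeta_3=-2\zeta_2$. As $y_1=y_3$ and $y_2+y_4=2y_1$, each term vanishes.

Adding $1$ to the colour of one region changes all region colours by $\pm1$, in a chequerboard pattern. The alternating sum of the four integer labels at a crossing is zero, so the same summation shows that $\Theta$ does not change. Invariance under a Reidemeister move follows by choosing a lift with no marked points in the disc of the move. The stated symmetries are immediate from the definition.

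For $\chi_g$ we use the labels $0,1\in\Z$ on the edges of the trees. Inside the carets we use one fixed lift and its images under $x\mapsto 1-x$ and reflection. Apply the preceding summation to a single split. It shows that adding $1$ to the colour of one region changes the contribution of the split by $1/r$ times the alternating sum of its boundary labels, that is, by $\pm(m-1)/r$. So, modulo $(m-1)/r$, all splits contribute the same amount and all merges contribute its negative. There are as many splits as merges.
\end{proof}

\section{Main result}
Replacing $R$ by $\overline R$ replaces every link by its mirror image. We may therefore assume in the following lemmas that \emph{the stem is behind at least one of $c_0$ and $c_{m-2}$}. In particular the first strand is a chord, which we call $c_f$.

We say that a tangle $A$ has \emph{margin} $\ell$ if $I_\ell\otimes A\otimes I_\ell$ is represented by a word. Let $\CM$ be the class of tangles that have some margin. It is closed under composition, under $*$, and under adding or removing vertical strands at either side.

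For a positive multiple $b$ of $m-1$, let $S_b$ be the tree with $2b+1$ leaves in which each caret is attached to the middle leaf of the previous one. Its root is joined to the leaf $b$, and each of its other strands has one end on either side of this leaf. Since $S_b$ is layered, there are braids $\alpha,\gamma$ on $b+1$ strands such that
\begin{equation}\label{eq-spine}
S_b=(I_1\otimes\cap_b)(\alpha\otimes I_b)=(\cap_b\otimes I_1)(I_b\otimes\gamma).
\end{equation}
For $A\colon p+b\to p+b$ it follows that
$$(I_p\otimes S_b)(A\otimes I_{b+1})(I_p\otimes S_b^*)=\tr_b(A)\otimes I_1 .$$
Hence \emph{$\CM$ is closed under $\tr_b$ whenever $m-1$ divides $b$}.

In a pair of trees all splits precede all merges. Our first lemma removes this restriction.

\begin{lemma}\label{lem-close}
Let $b$ be a positive multiple of $m-1$ and $N=m+2b$. Let $A\colon N\to N$ have margin $b-1$ and no closed components. Then $\widehat A=\CL_R(g)$ for some $g\neq1$, and the $i$-th upper endpoint of $A$ corresponds to a point on an edge of parity $b+i$, for $1\leq i\leq N$.
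\end{lemma}
\begin{proof}
Let $n\geq 3$ be a multiple of $m-1$, and let $\alpha,\gamma$ be the braids in \eqref{eq-spine} for $S_n$. Using one expression for each copy of $S_n$, we get
\begin{align*}
U&:=S_n(I_{n+1}\otimes S_n\otimes I_{n-1})=(I_1\otimes\cap_{2n})(\alpha\otimes I_n\otimes\gamma\otimes I_{n-1}),\\
V&:=S_n(I_{n-1}\otimes S_n\otimes I_{n+1})=(\cap_{2n}\otimes I_1)(I_{n-1}\otimes\alpha\otimes I_n\otimes\gamma).
\end{align*}
The braids cancel in the word $Z_n:=(I_{n-1}\otimes U)(V^*\otimes I_{n-1})$, so it represents
$$(I_n\otimes\cap_{2n})(\cap_{2n}^*\otimes I_n)=I_n .$$
Indeed, divide the $5n$ points of the middle level into five blocks of $n$. The strands form a single planar spiral through the blocks $1,4,3,2,5$. In particular, every strand of $Z_n$ contains four chords. Note also that only the last upper edge of $Z_n$ enters a split, and only its first lower edge leaves a merge.

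Write $I_b\otimes A\otimes I_{b+m-4}$ as a product $A_1\cdots A_l$ of splits and merges. At each level, the number of strands plus two is a multiple of $m-1$. So we may form the word
$$W:=Z\,(I_1\otimes A_1\otimes I_1)\,Z\cdots Z\,(I_1\otimes A_l\otimes I_1)\,Z,$$
where each $Z$ is the $Z_n$ of the appropriate width. No edge of $W$ runs from a merge down to a split.

Let $T$ be a caret with copies of $S_b$ attached to its leaves $0$ and $m+1$. In the word $T(W\otimes I_1)T^*$ all splits can be slid above all merges. It is thus a pair of trees, and it represents the tangle
$$T(I_{b+1}\otimes A\otimes I_{b+m-2})T^*.$$
Here $A$ is attached to the set $J$ of leaves $b+1,\dots,b+N$. This set consists of the last $b$ leaves of the first $S_b$, the leaves $1,\dots,m$ of the root caret, and the first $b$ leaves of the second $S_b$. Every strand of $T$ has exactly one end in $J$. As $T$ is layered, it is a braid $\tau$ when read from its other endpoints to $J$. The link of our pair of trees is therefore the closure of $\tau A\tau^{-1}$, which is $\widehat A$.

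It remains to see that the pair is reduced. Opposing carets would give a component containing only two chords. But $A$ has no closed components, so every component passes through the first or the last copy of $Z$, and contains at least four.
\end{proof}

We now look for elements of $\CM$. In the Artin generator $\sigma_i$, the strand going down from position $i$ to position $i+1$ passes in front. Let $e_i$ be the cup and cap on the same positions. For $i<j$ put $\rho=\sigma_i\cdots\sigma_{j-2}$ and
$$u_{i,j}:=\rho\,\sigma_{j-1}\rho^{-1},\qquad e_{i,j}:=\rho\, e_{j-1}\rho^{-1},\qquad u_i:=u_{i,i+2}.$$
Thus $u_{i,j}^{\pm1}$ and $e_{i,j}$ join the strands $i$ and $j$ by a band, respectively half-twisted and flat, passing in front of the other strands. For $i<j<l$ we have the usual relations
\begin{equation}\label{eq-band}
u_{i,l}=u_{i,j}u_{j,l}u_{i,j}^{-1}=u_{j,l}^{-1}u_{i,j}u_{j,l},\qquad e_{i,l}=u_{i,j}e_{j,l}u_{i,j}^{-1}.
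\end{equation}
By a \emph{twisted band} we mean $u_{i,j}^{\pm1}$ with $j-i$ even. Its \emph{type} is the parity of $i$. If the last strand is an end of exactly one factor in a product of twisted bands, then $\tr_1$ deletes that factor. We call this \emph{destabilisation}.

\begin{lemma}\label{lem-twisted}
There is a constant $\ell_0$ such that every product of splits, merges and twisted bands, with an even number of twisted bands of each type, has margin $\ell_0$. If $m$ is even, then $u_i\in\CM$.
\end{lemma}
\begin{proof}
The word $X:=(R\otimes I_m)(I_m\otimes R^*)$ is layered. Its two stems go from the positions $1,2$ to the positions $m,m+1$ and do not cross each other. The two copies of $c_j$ form one strand from position $j+3$ to position $j+1$. Hence $X$ is the braid
\begin{equation}\label{eq-X}
X=(\sigma_2^{\epsilon_1}\sigma_1^{\epsilon_1})(\sigma_3^{\epsilon_2}\sigma_2^{\epsilon_2})\cdots(\sigma_m^{\epsilon_{m-1}}\sigma_{m-1}^{\epsilon_{m-1}}),
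\end{equation}
where $\epsilon_j=1$ if the stem is in front of $c_{j-1}$, and $\epsilon_j=-1$ otherwise.

Say that a braid $P$ on strands $\leq n$ \emph{ends with} $x$ if $P=P'x$ with $P'$ on strands $<n$. Say that a braid $Q$ on strands $\geq n$ \emph{begins with} $y$ if $Q=yQ'$ with $Q'$ on strands $>n$. In this situation
\begin{equation}\label{eq-comm}
P^{-1}QPQ^{-1}=x^{-1}yxy^{-1}.
\end{equation}
Put $\bar u_j=\sigma_j^{-1}\sigma_{j+1}\sigma_j$. We have
$$\sigma_{j+1}^{-1}\sigma_j^{-1}=u_j^{-1}\sigma_{j+1}^{-1}=\sigma_j^{-1}u_j^{-1},\qquad \sigma_{j+1}\sigma_j=\bar u_j\sigma_{j+1}=\sigma_j\bar u_j .$$
So a translate of $X$ ends with $u_{n-2}^{-1}$ if $\epsilon_{m-1}=-1$, and with $\bar u_{n-2}$ otherwise. Another translate begins with $u_n^{-1}$ if $\epsilon_1=-1$, and with $\bar u_n$ otherwise.

We claim that $\CM$ contains a braid ending with $u_{n-2}^{-1}$ and one beginning with $u_n^{-1}$. By our assumption, $X$ provides at least one of them. If $\epsilon_1=1$, then \eqref{eq-comm} and the braid relation give $u_{n-2}^{-1}\bar u_n\in\CM$. If $\epsilon_{m-1}=1$, they give $\bar u_{n-2}u_n^{-1}\in\CM$. In either case a translate of the new braid is the missing one. Applying \eqref{eq-comm} and \eqref{eq-band}, we find that $\CM$ contains
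$$\kappa_i:=u_iu_{i+2}^{-1}u_i^{-1}u_{i+2}=u_iu_{i,i+4}^{-1}=u_{i,i+4}^{-1}u_{i+2}=u_i^2(u_iu_{i+2})^{-1}.$$

Let $b=4(m-1)$ and consider, on $b+3$ strands, the braid
$$\kappa_1\kappa_3\,(\kappa_7\kappa_{11}\cdots\kappa_{b-1})\,(\kappa_2\kappa_6\cdots\kappa_{b-2}),\qquad\text{with }\kappa_i=u_iu_{i,i+4}^{-1}.$$
Destabilising the strands $b+3,\dots,6$ leaves $\kappa_1u_3u_2=u_1^2u_{1,5}^{-1}u_2$. Two more destabilisations leave $u_1^2$. As $\CM$ is closed under $\tr_b$, it contains all $u_i^2$, and hence all $u_iu_{i+2}$. On any interval of strands, these braids generate all products of two twisted bands of equal type. Such products therefore have a common margin.

Now take a product as in the statement and add strands $-5,\dots,0$ on its left. Multiply its twisted bands of odd type alternately by $u_{-5}$ and $u_{-5}^{-1}$, and those of even type alternately by $u_{-2}$ and $u_{-2}^{-1}$. The extra factors cancel, and the first assertion follows.

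If $m$ is even, choose a multiple $b$ of $m-1$ with $b\equiv3 \pmod 4$. Then $u_1u_2\cdots u_{b+1}\in\CM$ by the first assertion, and its image under $\tr_b$ is $u_1$.
\end{proof}

\begin{lemma}\label{lem-flat}
There is a product $E\colon 5\to5$ of one split, $m$ twisted bands and one merge which equals some $e_{p,q}$ with $q-p\equiv m\pmod 2$. If $m$ is even, then $e_{i,j}\in\CM$ whenever $j-i$ is even.
\end{lemma}
\begin{proof}
The tangle $I_2\otimes RR^*\otimes I_2$ consists of five vertical strands and one circle for each chord $c_j$. This circle bounds a disc $D_j$ in its own plane.

Insert the following twisted bands between the split and the merge. For $0\leq j\leq m-2$, join the leaf $j$ by a positive band to that one of the two strands on the left which is at even distance from it. Likewise, join the leaf $f+m$ by a negative band to one of the two strands on the right.

Let the bands run in front of all the planes and reach their ends perpendicularly to the page. A band can meet the interior of $D_j$ only if it ends at a leaf strictly between $j$ and $j+m$, on a strand behind $c_j$. So the two bands attached to $c_f$ pierce no disc, and the band at any other leaf $i$ can pierce $D_j$ only if $i>j$. We may therefore retract the discs $D_j$, $j\neq f$, along their bands, in decreasing order of $j$.

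What remains is $D_f$ with two bands of opposite twist. Together they form a flat band, in front of everything, from a strand $p\in\{1,2\}$ to a strand $q\in\{4,5\}$. By construction $q-p\equiv m\pmod 2$. The last assertion follows from Lemma \ref{lem-twisted} and \eqref{eq-band}.
\end{proof}

The next four lemmas concern \emph{even} $m$. Let $B_\infty$ be the group of finitely supported braids on strands indexed by $\Z$. Let $H$ be the subgroup of those which belong to $\CM$; it is invariant under translations. The crossing rule gives a right action of $B_\infty$ on integer sequences $x=(x_i)_{i\in\Z}$, namely
$$x\sigma_i=x+\ip{x}{a_i}a_i,\qquad \ip{x}{a_i}:=x_i-x_{i+1},$$
where $a_i$ has entries $1$ in the positions $i,i+1$ and $0$ elsewhere. The span $\Lambda$ of the $a_i$ is the group of finitely supported sequences with alternating sum zero. We extend $\ip{x}{a}$ linearly to $a\in\Lambda$. This pairing is invariant under $B_\infty$, and is alternating on $\Lambda$. Let $v$ be the sequence with $v_i=0$ for even $i$ and $v_i=1$ for odd $i$, and set
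$$\delta(\beta):=v\beta-v\in\Lambda,\qquad \psi(\beta):=\ip{v}{\delta(\beta)} .$$

\begin{lemma}\label{lem-stab}
If $v\beta=v$, then $\beta\in H$.
\end{lemma}
\begin{proof}
We first construct two disjoint spanning surfaces, as one does for boundary links. We may assume that $\beta$ is a braid on the strands $1,\dots,n$, with $n\geq2$, in a box $C$. Send the Wirtinger generator of an arc coloured $x\in\Z$ to the reflection of $\mathbb R$ in $x$. This defines a flat bundle with fibre $\mathbb R$ over the exterior of $\beta$. The even and the odd integers are well defined in each fibre.

For the trivial braid, let the \emph{sheet} $\Sigma_i$ be the rectangle swept out by pushing the $i$-th strand to the back wall of $C$. The bundle is trivial off the sheets. A function there with values in $(0,1)$, tending to $v_i$ on both sides of $\Sigma_i$, gives a section which is integral exactly on the sheets. We take it transverse to the integers.

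Since $v\beta=v$, the bundles of $\beta$ and of the trivial braid agree over the punctured $\partial C$, and we use this section there for $\beta$ too. Over the annulus around a strand, the bundle is a M\"obius line bundle centred at an integer. On each boundary circle the section stays at distance less than $1$ from this centre and crosses it once. Any two such sections can be joined through such sections, because a full rotation changes the sign. So we can extend over each annulus in such a way that the section is integral along a single spanning arc. Finally we extend over the whole exterior, transversely to the integers, which is possible as the fibre is contractible.

The even and the odd integers now cut out disjoint, possibly non-orientable, surfaces $G_0$ and $G_1$. We extend them to the strands and discard their closed components. Their union is bounded by $\beta$ and the arcs $\Sigma_i\cap\partial C$, and the $i$-th arc lies in $G_{v_i}$. Every component meets both the arcs and the strands, so it is built from collars of the arcs by attaching $1$-handles. After an isotopy fixing $\partial C$, the surface $G_0\cup G_1$ thus consists of the sheets and of some bands lying in front of them.

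We now follow \cite{Ru}. Arrange that the cores of the bands project to horizontal and vertical segments, in distinct rows and columns, with the horizontal ones in front at all crossings. Move all vertical segments to the right of the $n$ strands. Replace each vertical segment by a new strand running down its whole column and closed around the right side. These nested circles bound disjoint nested discs behind the page. Each disc can be shrunk to the piece of band that it replaces. Each horizontal segment becomes some $e_{i,j}$ or $u_{i,j}^{\pm1}$.

We can give each band its original framing. Indeed, inserting a step up and a step down in a horizontal segment does not change the framing, since the two steps are mirror images. This provides as many horizontal segments as we like, and each can carry a half twist of either sign.

Finally, insert further closed columns so that the columns of $G_0$ have even positions, those of $G_1$ have odd positions, and the total number $b$ of closed columns is a positive multiple of $m-1$. Join each additional disc to a sheet of the same parity by a single twisted band. This does not change the isotopy class of the surface. We conclude that $\beta$ is the image under $\tr_b$ of a product of tangles $u_{i,j}^{\pm1}$ and $e_{i,j}$ with $j-i$ even. These lie in $\CM$ by Lemmas \ref{lem-twisted} and \ref{lem-flat}.
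\end{proof}

\begin{lemma}\label{lem-s}
The greatest common divisor $s$ of the entries of all $\delta(h)$, $h\in H$, divides $r$.
\end{lemma}
\begin{proof}
Modulo $2$, a braid acts by its permutation. Since $X$ takes position $1$ to position $m$, the $m$-th entry of $\delta(X)$ is odd. Hence $s$ is odd.

Let $b=2(m-1)$, and let $\beta$ be the identity or some $u_i$ on $b$ strands. By \eqref{eq-spine} the tangle
$$(S_b\otimes I_{b+1})(I_{b+1}\otimes\beta\otimes I_{b+1})(I_{b+1}\otimes S_b^*)$$
equals the braid $(I_1\otimes\gamma^{-1})(I_1\otimes\beta'\otimes I_1)(\alpha\otimes I_1)$, where $\beta'$ is $\beta$ rotated by a half turn in the page. It lies in $H$, so it has a Fox $s$-colouring whose upper and lower colours are $0,1,0,\dots$

By \eqref{eq-spine}, the colours $w$ of the last $b$ leaves of $S_b$ are determined by those of the first $b+1$ leaves. They do not depend on $\beta$. The same holds for the colours of the first $b$ leaves of $S_b^*$, which are $w\beta$. Therefore $wu_i=w$ for all $i$, that is, $w$ has period $2$.

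The chord $c_f$ passes behind nothing, so its ends have the same colour. Its two copies in $S_b$ join the leaf $f$ to $f+m+b$, and the leaf $f+m-1$ to $f+2m-1$. Each joins leaves of equal parity, and both parities occur. It follows that every leaf of $S_b$ is coloured by its parity. The root is coloured $0$, so the alternating sum gives $s\mid b$, whence $s\mid m-1$. Lemma \ref{lem-col}(2), applied to the second caret of $S_b$ after the change $x\mapsto1-x$, gives $s\mid d_j$ for all $j$.
\end{proof}

We shall use the following theorem of A'Campo \cite[Th\'eor\`eme 1]{AC}: the image of $B_{2n+1}$ in the symplectic group of the unimodular lattice $\Z a_1\oplus\dots\oplus\Z a_{2n}$ contains all elements congruent to the identity modulo $2$. Any sequence is the sum of a vector of this lattice and a sequence orthogonal to it. Hence, for every $a\in\Lambda$, some braid acts on all sequences by $x\mapsto x+2\ip{x}{a}a$.

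\begin{lemma}\label{lem-witt}
Let $y,y'\in\Lambda$ be primitive vectors with $y\equiv y'\pmod 2$ and $\ip vy=\ip v{y'}$. Then there is a braid $\omega$ with $v\omega=v$ and $y\omega=y'$.
\end{lemma}
\begin{proof}
Call $y\mapsto y+2a$ a \emph{step} if $\ip va=0$ and $\ip ya=1$. By the above, each step is realised by a braid fixing $v$.

Suppose that some vectors of $\Lambda$ are linearly independent modulo every prime. As $v$ is not eventually constant, these vectors and $v$ define functionals on $\Lambda$ which are independent modulo every prime. So their values at $a\in\Lambda$ can be prescribed arbitrarily. In particular, a step can be made from any primitive vector.

Put $t=(y'-y)/2$, so that $\ip vt=0$. A step from $y'$ replaces $t$ by $t+a$ and changes the parity of $\ip yt$. We may add to $a$ any vector $a_j+a_{j+1}$ with $j$ large. After one or two steps we may thus assume that $\ip yt$ is even and that $t$ has an entry $1$ outside the support of $y$. Then $y$ and $t$ are independent modulo every prime. Choose $a$ with
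$$\ip va=0,\qquad \ip ya=1,\qquad 2\ip ta=\ip yt .$$
Then $\ip{y'}{a-t}=1$, and $y+2a=y'+2(a-t)$ is one step from both $y$ and $y'$.
\end{proof}

\begin{lemma}\label{lem-H}
If $\delta(\beta)\in r\Lambda$ and $\psi(\beta)\in r^2\Z+(m-1)\Z$, then $\beta\in H$.
\end{lemma}
\begin{proof}
The braids with $\delta\in r\Lambda$ form a group. On it $\psi$ is a homomorphism modulo $r^2$, because $\psi(\beta_1\beta_2)=\ip{v\beta_2^{-1}}{\delta(\beta_1)}+\psi(\beta_2)$. So the braids in the statement form a group $K$.

We first check that $H\cap K$ realises every finitely supported permutation. If $r=1$, then $K=B_\infty$. The $u_i$ give the transpositions $(i,i+2)$, and $X^{-1}u_1X$ gives $(1,m)$, which suffices. If $r>1$, the stem is the last strand, and \eqref{eq-X} gives
$$vX=v+(m-1)a_m=v\sigma_m^{1-m}.$$
By Lemma \ref{lem-stab} and translation, $H$ contains all $\sigma_i^{m-1}$. These give the adjacent transpositions. They lie in $K$, as $\delta(\sigma_i^{m-1})=\pm(m-1)a_i$ and $\psi(\sigma_i^{m-1})=m-1$. We may therefore assume that $\beta$ is pure. Then $\delta(\beta)$ and $\psi(\beta)$ are even.

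Both $\delta$ and $\psi$ are additive on braids supported on disjoint intervals. Moreover $\psi$ is invariant under even translations, and $\psi(h^{-1})=-\psi(h)$. So the values of $\psi$ on the pure braids of $H$ form a subgroup $\Psi$ of $\Z$. For $h\in H$ and $w=vh$ we have
$$\psi(hu_i^2h^{-1})=\ip{w}{wu_i^2-w}=2(w_i-w_{i+2})^2 .$$
Since $\delta(h)$ is finitely supported, the numbers $w_i-w_{i+2}$ generate the same ideal as its entries. Hence $2s^2\in\Psi$, and $2r^2\in\Psi$ by Lemma \ref{lem-s}. If $r>1$, we also have $2(m-1)=\psi(\sigma_i^{2(m-1)})\in\Psi$. In all cases there is a pure braid $h\in H$ with $\psi(h)=\psi(\beta)$.

By juxtaposing even translates of finitely many elements of $H$, we find $h_0\in H$, supported away from $\beta$ and $h$, such that $\delta(h_0)/s$ is primitive. As $s$ is an odd divisor of $r$, the vectors $y=\delta(\beta h_0)/s$ and $y'=\delta(hh_0)/s$ satisfy the hypotheses of Lemma \ref{lem-witt}. We obtain $\omega$ with $v\omega=v$ and $v\beta h_0\omega=vhh_0$. By Lemma \ref{lem-stab}, both $\omega$ and $\beta h_0\omega(hh_0)^{-1}$ lie in $H$, and so does $\beta$.
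\end{proof}

We can now state the main result.

\begin{theorem*}
Let $R$ be any $m$-crossing, with $m\geq3$.
\begin{enumerate}
\item Let $m$ be odd. An oriented link equals $\vec\CL_R(g)$ for some $g\in F_{2m-1}$ if and only if it has an odd number of components.
\item Let $m$ be even and $r=r(R)$. A link equals $\CL_R(g)$ for some $g\neq1$ in $F_{2m-1}$ if and only if it has a primitive Fox $r$-colouring $\chi$ such that $\Theta(\chi)$ is a multiple of $(m-1)/r$ in $\Z/r$.
\end{enumerate}
In particular, all links are obtained if and only if $m$ is even and $r(R)=1$.
\end{theorem*}

\begin{proof}
Both classes of links are closed under mirror image, so we may keep our assumption on $R$.

\medskip\noindent
\textbf{Case 1}: $m$ is odd. By Whitney's formula, the number of components of an oriented diagram is congruent modulo $2$ to its rotation number plus its number of crossings. The diagram of $\vec\CL_R(g)$ has an even number of crossings, half of them in each tree. Draw it with vertical tangents at the ends of all carets. The $m-1$ chords of a caret are traversed in alternating directions, so their half turns cancel. Only the arc joining the roots contributes to the rotation number, which is therefore $\pm1$. Hence the number of components is odd.

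Conversely, let $\vec L$ have an odd number $\mu$ of components. Take a large multiple $b>\ell_0$ of $m-1$ and put $N=m+2b=2n+1$. By Alexander's theorem, $\vec L$ is the closure of a braid on $n$ strands oriented downwards. Its length is congruent to $n-\mu$ modulo $2$. Replace each $\sigma_i$ in it by $u_{2i}$, call the result $\beta$, and consider on $N$ strands
$$A:=\beta\,(u_1u_3\cdots u_{2n-1})\,E ,$$
with $E$ as in Lemma \ref{lem-flat}. The number of twisted bands is congruent to $(n-\mu)+n+m$, which is even. Moving $E$ by one position exchanges the types of its $m$ bands. As $m$ is odd, this changes the parity of the number of bands of each type. So we can place $E$ so that both numbers are even. Then $A$ has margin $\ell_0$ by Lemma \ref{lem-twisted}. It is a braid followed by some $e_{p,q}$, so it has no closed components, and Lemma \ref{lem-close} gives $\widehat A=\CL_R(g)$.

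Omit $E$ for a moment. The even strands then close up to $\vec L$. The odd strands close up to the boundary of a disc disjoint from $\vec L$, made of $n+1$ nested discs behind the page and the $n$ bands $u_{2i-1}$. Since $q-p$ is odd, the band $E$ joins this disc to $\vec L$, and it does not meet the interior of the disc. Retracting the disc along the band shows that $\widehat A$ is the given link. As $b$ is even, the even upper endpoints of $A$ lie on even edges, which point downwards. Thus $\vec\CL_R(g)=\vec L$.

\medskip\noindent
\textbf{Case 2}: $m$ is even. Necessity follows from Lemmas \ref{lem-col} and \ref{lem-theta}.

Conversely, let $\chi$ be a colouring of $L$ as in the statement. Write $L=\widehat\beta$ with $\beta\in B_{2n+1}$ and $n\geq1$. We claim that the upper colours of $\beta$ may be assumed to be those of $v$, modulo $r$. As the number of strands is odd, we can add a constant to $\chi$ so that the two alternating sums agree. The differences of consecutive upper colours form a unimodular vector in $(\Z/r)^{2n}$, because $\chi$ is primitive. Since $r$ is odd, A'Campo's theorem shows that $B_{2n+1}$ maps onto $\mathrm{Sp}_{2n}(\Z/r)$, which is transitive on unimodular vectors. After conjugating $\beta$, the differences are therefore those of $v$. The alternating sum is unchanged, and the claim follows.

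We now have $\delta(\beta)\in r\Lambda$. Lift $\chi$ by propagating $v$ through $\beta$ over $\Z$, with a marked point at the top of each strand. The jumps are the entries of $-\delta(\beta)$. The corresponding numbers $\zeta_i$ satisfy $\zeta_i+\zeta_{i+1}=\pm\ip{v}{a_i}$, with a sign independent of $i$. Hence
\begin{equation}\label{eq-theta}
\Theta(\chi)=\pm\psi(\beta)/r .
\end{equation}
The hypothesis on $\Theta$ says that $\psi(\beta)\in r^2\Z+(m-1)\Z$, so $\beta\in H$ by Lemma \ref{lem-H}.

For $N=m+2b$ put $A:=\beta\,u_{2n}u_{2n+1}\cdots u_{N-2}$. By destabilisation $\widehat A=L$. The braid $A$ has a margin independent of $N$, namely the larger of a margin of $\beta$ and a margin of $u_1$. For a large multiple $b$ of $m-1$, Lemma \ref{lem-close} gives $L=\CL_R(g)$ with $g\neq1$.

Finally, the condition in (2) is vacuous if $r=1$. If $r>1$ it fails for the Hopf link, whose Fox $r$-colourings are constant.
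\end{proof}

All three forms of the answer occur. For even $m$, Lemma \ref{lem-col} shows that all links are obtained whenever the stem is neither first nor last. Of the $24$ quadruple crossings, exactly $20$ produce all links. The other four are the one in Figure \ref{fig1}, the one with $c_0$ and $c_2$ exchanged, and their mirror images. They have $r=3$, and the non-trivial elements of $F_7$ then give exactly the $3$-colourable links.

The condition on $\Theta$ cannot be dropped. Take $m=10$ and the order
$$c_1,\ c_5,\ c_2,\ c_4,\ c_3,\ c_0,\ c_6,\ c_8,\ c_7,\ \text{stem}.$$
Then $d_j=0$ for $1\leq j\leq5$ and $d_j=\pm3$ otherwise, so $r=3$ and the condition reads $\Theta=0$. By \eqref{eq-theta}, the torus knot $\widehat{\sigma_1^9}$ is obtained from $F_{19}$, while the trefoil is not, although both are $3$-colourable.

For the crossing of Figure \ref{fig1} and $g\neq1$, the colouring $\chi_g$ defines a surjection from the group of $\CL_R(g)$ onto the symmetric group on three letters, sending meridians to transpositions. Let $M(g)$ be the corresponding $3$-fold branched cover of $S^3$.

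\begin{corollary*}
Every closed connected orientable $3$-manifold is homeomorphic to $M(g)$ for some $g\in F_7$.
\end{corollary*}
\begin{proof}
By the theorem of Hilden \cite{Hi} and Montesinos \cite{Mon}, every such manifold is the $3$-fold branched cover of $S^3$ defined by a non-constant Fox $3$-colouring $\chi$ of a link $L$. Case 2 above gives $g$ with $\CL_R(g)=L$. The colours of $\chi_g$ at the top of $A$ are $v$ or $1-v$, so $\chi_g=\pm\chi+\mathrm{const}$. The two colourings differ by a permutation of the colours, and so define the same cover.
\end{proof}

Our result does not cover the groups $F_k$ with $k$ even, whose vertices have odd valence. They embed in $F_{2k-1}$ by letting only the even edges branch, just as $F$ embeds in $F_3$. It would be interesting to know which links these subgroups produce.

\end{document}
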